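\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SO}{\operatorname{SO}}

\begin{document}

\title{Knotted spheres of positive curvature\\ in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which knotted spheres $\Sph^n\subset\R^{n+2}$, $n\ge3$, can be
placed so that the induced metric has positive sectional curvature. Every
ribbon knot can, and in fact it is the image of a smooth isometric embedding
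of a thin ellipsoid. Conversely, a positively curved knot is the union of two
ribbon discs, and it is slice. As a consequence, the groups of positively
curved knots are exactly the groups of ribbon knots. If the group is two
dimensional and satisfies the Farrell--Jones conjectures, the knot itself is
topologically equivalent to a ribbon knot.
\end{abstract}
\maketitle

Hadamard's theorem says two things about a closed hypersurface of positive
sectional curvature in Euclidean space: it is diffeomorphic to a sphere, and
it is unknotted, since it bounds a convex body. For $M^n\subset\R^{n+2}$ with
$n\ge3$ the first statement remains true, by work of A.~Weinstein \cite{We},
J.~D.~Moore \cite{M1}, and C.~B\"ohm and B.~Wilking \cite{BW}. L.~Florit and
W.~Ziller \cite{FZ} went on to classify the compact submanifolds of
nonnegative curvature in this codimension. As far as we know, the second
statement has not been decided. Can a positively curved sphere in $\R^{n+2}$
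be knotted, and if so, which knots occur?

Some earlier results suggest that no knotting is possible. For $n\ge4$, an
isometric immersion into $\R^{n+2}$ of a positively curved convex hypersurface
can be deformed through isometric immersions into a hyperplane \cite{M2}. A
totally geodesic knot of codimension two in a positively curved sphere of
dimension at least five has group $\Z$ \cite{FM}. Small total absolute
curvature also rules out knotting \cite{Mi,Fe,Su}, but this quantity is not
bounded in our situation. We show that there are many positively curved knots.
Recall that a {\it ribbon knot} is obtained from a trivial link of $n$-spheres
by joining its components with tubes.

\begin{main}\label{A}
Fix $n\ge3$ and $a_1>a_2>\dots>a_n>0$, and let $K\subset\R^{n+2}$ be a ribbon
knot. Then, for all sufficiently small $\e>0$, the ellipsoid
$$
x_0^2+\frac{x_1^2}{(\e a_1)^2}+\dots+\frac{x_n^2}{(\e a_n)^2}=1
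$$
admits a smooth isometric embedding into $\R^{n+2}$ whose image is isotopic
to~$K$.
\end{main}

In particular, the number of components of the space of isometric embeddings
of this ellipsoid tends to infinity as $\e\to0$.

The embeddings are obtained by bending the solid ellipsoid inside a flat
hypersurface. Compositions of this kind were used in \cite{FZ} to construct a
nonorientable example of nonnegative curvature. Here we need in addition that
a convex tube can pass through a copy of itself.

\medskip

{\it Example 1: Two congruent cylinders, one piercing the other.}

\medskip

Let $\lambda=\max_i a_{i+1}/a_i<1$. In $\R^{n+2}$, with coordinates
$z_0,\dots,z_{n+1}$, consider the congruent $(n+1)$-dimensional solid cylinders
$$
Z=\Big\{z_{n+1}=0,\ \sum_{i=1}^n\frac{z_i^2}{a_i^2}\le1\Big\},\qquad
\bar Z=\Big\{z_n=0,\ \sum_{i=1}^n\frac{z_{i-1}^2}{a_i^2}\le1\Big\}.
$$
Their intersection is the whole cross section $z_{n+1}=0$ of $\bar Z$. On it
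we have $\sum z_i^2/a_i^2\le\lambda^2$. Thus $\bar Z$ passes through the
interior of $Z$, and the two boundaries are disjoint.

\medskip

{\it Example 2: An ellipsoid with the group of the trefoil.}

\medskip

Divide a thin solid ellipsoid into two ends $B_0$, $B_1$ and a middle part.
Bend it so that the middle part, after leaving $B_0$, pierces first $B_1$ and
then $B_0$ as in Example 1, both times in the positive direction. The boundary
is an embedded sphere of positive curvature, and its group is
$\la g_0,g_1\mid g_0g_1g_0=g_1g_0g_1\ra$.

\medskip

Our second result shows that one cannot go much beyond such examples. Call the
fundamental group of the complement of a ribbon knot a {\it ribbon group}.
These are the groups with abelianization $\Z$ that have a Wirtinger
presentation of deficiency one. A {\it ribbon disc} is a properly embedded
$n$-disc in a half space of $\R^{n+2}$ on which the height, increasing towards
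the boundary, is a Morse function with critical points of index $0$ and $1$
only.

\begin{main}\label{B}
Let $K\subset\R^{n+2}$, $n\ge3$, be an embedded $n$-sphere with nonnegative
sectional curvature, and let $\pi=\pi_1(\R^{n+2}\setminus K)$.
\begin{itemize}
\item[$a)$] If $n\ge4$, or if the Ricci curvature is positive at some point,
then $\pi$ is a ribbon group.
\item[$b)$] If the sectional curvature is positive at some point, then $K$ is
isotopic to the union of two ribbon discs along their common boundary.
Moreover, the infinite cyclic cover $\tilde X$ of the complement satisfies
$H_k(\tilde X;\Z)=0$ for $2\le k\le n-1$, the knot is slice, and it is trivial
if and only if $\pi\cong\Z$.
\end{itemize}
\end{main}

Together, the two theorems determine the knot groups.

\begin{cor*}
For $n\ge3$, a group is the group of a positively curved $n$-sphere in
$\R^{n+2}$ if and only if it is a ribbon group. For $n\ge4$ the same holds for
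nonnegative curvature.
\end{cor*}

For instance, the group $\Z_3\rtimes\Z$ of Example 12 in \cite{Fo} is a knot
group in every dimension $n\ge2$. It is not a ribbon group, because its
Alexander ideal $(3,t+1)$ is not principal. Likewise, a Brieskorn knot with
nonzero Milnor number has homology in the middle dimension of $\tilde X$. It
therefore has no positively curved representative, even when it is
diffeomorphic to the standard sphere.

We obtain the full converse of Theorem \ref{A} only under hypotheses on the
group, and only up to homeomorphism.

\begin{main}\label{C}
In the situation of Theorem \ref{B} $(b)$, assume that $\pi$ has a finite two
dimensional classifying space and satisfies the Farrell--Jones conjectures in
$K$- and $L$-theory. Then a homeomorphism of $\Sph^{n+2}$ takes $K$ onto a
ribbon knot.
\end{main}

This applies, for example, when $\pi$ is the group of a classical knot
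\cite{BFL}. The first hypothesis holds for all ribbon groups if ribbon disc
complements are aspherical, which is an old conjecture \cite{Ho}. We know of no
ribbon group for which either hypothesis fails.

\medskip

The obstructions come from the method of \cite{FZ}, which goes back to
C.~S.~Chen \cite{Ch} and Moore \cite{M1}. A determinant inequality for the
shape operators shows that, on average, a height function has at least as many
local extrema as saddles. In \cite{FZ} the equality case is determined, and
individual height functions are then used to compute $\pi_1(M^n)$. We use them
to build the complement of $M^n$ instead. For $n=2$ the averaged inequality
is implied by the Gauss--Bonnet theorem and gives no information on a sphere.
Surfaces in $\R^4$ are in any case much more flexible \cite{OA}.

\section{Preliminaries}\label{prelim}

Throughout, $n\ge3$, and a {\it knot} is a smooth submanifold of
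$\R^{n+2}\subset\Sph^{n+2}$ diffeomorphic to $\Sph^n$. Corners are rounded
without comment.

We begin with the precise definition of a ribbon knot. Take disjoint
$(n+1)$-balls $B_0,\dots,B_m\subset\R^{n+2}$, the {\it bases}, and $m$
disjoint embedded copies of $D^n\times[0,1]$, the {\it bands}. Each band meets
$\bigcup\partial B_j$ exactly in its two end discs, where it continues a base
to the outside. It is allowed to pass through the interiors of the bases. We
require the graph with the bases as vertices and the bands as edges to be a
tree. The abstract union of bases and bands is then an immersed ball, which we
coorient, and its boundary is a ribbon knot.

Make the core of the $i$-th band transverse to the bases, and record the letter
$g_j^{\pm1}$ each time it crosses $B_j$, with the sign of the crossing. This
gives a word $w_i$. If the band runs from $B_{j(i)}$ to $B_{k(i)}$, the group
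of the knot is
\begin{equation}\label{tree}
\la\, g_0,\dots,g_m \mid g_{k(i)}=w_i^{-1}g_{j(i)}w_i,\ \ 1\le i\le m\,\ra .
\end{equation}
Every tree and every choice of words can be realized, so the ribbon groups are
the groups \eqref{tree}. The following facts are standard, see \cite{Ma}.

\begin{lem}\label{ribbon}
A ribbon knot is determined up to isotopy by its tree and its words. Moreover,
every ribbon knot has a description in which the $i$-th band joins $B_{i-1}$
to $B_i$.
\end{lem}

\begin{proof}
By the disc theorem we can assume that two ribbon knots with the same data have
the same cooriented bases and the same attaching discs. The complement of the
bases is simply connected. Hence cores with the same word are homotopic,
relative to their ends, in the complement of $\bigcup\partial B_j$. Since
$n+2\ge4$, the two families of cores are isotopic there. A thin band is
determined by its core and a unit normal field along it. This field is a path
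in $\Sph^n$ with prescribed ends, and so it is unique up to homotopy. This
proves the first claim.

Sliding the end of one band along another band is an isotopy of the knot. If a
vertex of the tree has degree at least three, slide one of its edges into
another branch until it reaches a leaf. This lowers the number of leaves, and
after finitely many steps the tree is a path.
\end{proof}

Now let $M^n\subset\R^{n+2}$ be compact with nonnegative sectional curvature
and second fundamental form $\alpha$. By the Gauss equation, any two vectors
$\alpha(X,X)$, $\alpha(Y,Y)$ at a point have nonnegative inner product, so all
of them lie in one quadrant of the normal plane. This is Weinstein's
observation \cite{We}. It provides an orthonormal basis $\{\xi,\eta\}$ of each
normal plane whose shape operators satisfy
$$
A=A_\xi\ge0,\qquad B=A_\eta\ge0 .
$$
The next lemma, including its equality case, is from \cite[\S1]{FZ}.

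\begin{lem}\label{det}
If $A,B\ge0$ are symmetric operators on $V$, then
$|\det(A+tB)|\ge|\det(A-tB)|$ for $t>0$. If equality holds for all $t>0$, then
$\ker A\cap\ker B\ne0$ or $\ker A\oplus\ker B=V$.
\end{lem}

\begin{proof}
If the kernels intersect, both sides vanish. Otherwise $A+B>0$, and in some
basis both quadratic forms are diagonal, with entries $u_i,v_i\ge0$ and
$u_i+v_i=1$. The inequality becomes $\prod(u_i+tv_i)\ge\prod|u_i-tv_i|$, and
equality forces $u_iv_i=0$ for all $i$.
\end{proof}

For almost every unit vector $v$, the height function $\la v,\cdot\,\ra$ is a
Morse function on $M^n$. Let $\mu_k(v)$ be the number of its critical points of
index $k$, and let the {\it type number} $\tau_k$ be the mean value of $\mu_k$
over $\Sph^{n+1}$.

\begin{prop}[\cite{Ch,M1,FZ}]\label{type}
We have
\begin{equation}\label{ineq}
\tau_0+\tau_n\ge\tau_1+\dots+\tau_{n-1}.
\end{equation}
The inequality is strict if the sectional curvature is positive at some point,
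or if $n=3$ and the Ricci curvature is positive at some point.
\end{prop}

\begin{proof}
Apply the area formula to the Gauss map of the unit normal bundle. It shows
that $\tau_k$ is a fixed multiple of the integral of $|\det A_\beta|$ over the
unit normals $\beta$ for which $A_\beta$ has index $k$. Consider a single
normal circle. In the first and third quadrants every nonsingular $A_\beta$ is
definite. By Lemma \ref{det}, these two quadrants contribute at least as much
as the other two. This proves \eqref{ineq} pointwise.

Suppose that equality holds at a point $p$. Then equality holds in Lemma
\ref{det}, and no $A_\beta$ in the second quadrant is definite. So either $A$
and $B$ have a common kernel, or their kernels are complementary and both
nonzero. In the first case the Ricci curvature vanishes in some direction. In
the second, nonzero vectors $X\in\ker A$ and $Y\in\ker B$ span a plane of
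curvature zero. If in addition $n=3$, one of the operators, say $B$, has rank
one. The curvature operator is then $\Lambda^2A$, and the Ricci curvature
vanishes on $\ker A$. Thus, under either hypothesis, the pointwise inequality
is strict on a nonempty open set.
\end{proof}

\section{Obstructions}\label{obstr}

In this section we prove Theorems \ref{B} and \ref{C}. Let $K$ be a knot with
nonnegative sectional curvature. We first pass from the average \eqref{ineq} to
a single height function.

\begin{prop}\label{height}
If $n\ge4$, some Morse height function on $K$ satisfies $\mu_1=\mu_0-1$. If
$n\ge3$ and \eqref{ineq} is strict, some Morse height function satisfies
\begin{equation}\label{good}
\mu_1=\mu_0-1,\qquad \mu_{n-1}=\mu_n-1,\qquad \mu_k=0\ \text{ for }\
2\le k\le n-2 .
\end{equation}
\end{prop}

\begin{proof}
Since $K$ is a sphere, the Morse inequalities give integers $r_k(v)\ge0$ with
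$$
\sum_{k=0}^n\mu_k(v)\,t^k=1+t^n+(1+t)\sum_{k=0}^{n-1}r_k(v)\,t^k .
$$
Hence $\mu_1=\mu_0-1+r_1$, and
$$
\mu_0+\mu_n-(\mu_1+\dots+\mu_{n-1})=2-2\,(r_1+\dots+r_{n-2}).
$$
So \eqref{ineq} says that $r_1+\dots+r_{n-2}$ has mean value at most one. If
the inequality is strict, this sum vanishes for some $v$, which is
\eqref{good}. In general $r_1(-v)=r_{n-2}(v)$, so $r_1$ and $r_{n-2}$ have the
same mean value. For $n\ge4$ they are different terms of the sum. Thus $r_1$
has mean value at most $1/2$, and it vanishes for some $v$.
\end{proof}

We will use two facts of embedded Morse theory. The first describes the part
of the complement of $K$ below a rising level. Each time the level passes a
critical point of index $k$, this part acquires one handle of index $k+1$, see
\cite[\S6.2]{GS}. The second is that, in codimension two, the critical points
can be put in order of increasing index by an isotopy that preserves their
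number and indices, see \cite{BP}.

\begin{proof}[Proof of Theorem \ref{B}]
$(a)$ By Propositions \ref{type} and \ref{height} there is a height function
with $\mu_1=\mu_0-1=:m$. The minima give generators $g_0,\dots,g_m$ of $\pi$,
which we take to be positively oriented meridians. The critical points of index
one give $m$ relations. The remaining ones give handles of index at least
three, which do not affect $\pi$.

To find the relations, use coordinates $(x,y,z)\in\R^n\times\R\times\R$ near a
critical point of index one in which $z$ is the height and
$$
K=\{y=0,\ z=-x_1^2+x_2^2+\dots+x_n^2\}.
$$
The core of the new handle is a disc in the $(x_1,y)$-plane just above the
critical level. Its boundary, pushed below that level, encircles both sheets of
$K$. Hence the relation identifies positively oriented meridians of the two
sheets. Every component of a sublevel set of $K$ contains a minimum, so each of
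these meridians is already conjugate to a generator. The relations therefore
have the form in \eqref{tree}. Since $\pi$ has abelianization $\Z$, the
associated graph is connected. It has $m+1$ vertices and $m$ edges, so it is a
tree, and $\pi$ is a ribbon group.

$(b)$ Now choose a height function satisfying \eqref{good}. Order the critical
points by index, and cut $K$ at a level between those of index $1$ and those of
index $n-1\ge2$. The lower part $D_-$ is connected, because $K$ is obtained
from it by attaching handles of index at least two. It consists of $m+1$
handles of index zero and $m$ of index one, so it is a ribbon disc. The same
argument applies to the upper part $D_+$, with the height reversed.

The complement of $K$ is homotopy equivalent to a complex whose
$(n-1)$-skeleton is the $2$-complex of a presentation \eqref{tree}. Thus
$H_k(\tilde X)=0$ for $3\le k\le n-1$. The boundary map of $\tilde X$ in degree
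two is an $m\times(m+1)$ matrix over $\Z[t^{\pm1}]$. At $t=1$ it becomes the
incidence matrix of a tree, which has rank $m$. Hence it is injective, and
$H_2(\tilde X)=0$ as well.

For even $n$ every knot is slice \cite{Ke}. For $n=2q-1$ we have
$2\le q\le n-1$, so the Alexander polynomial in the middle dimension is
trivial. The Seifert matrix is then null-cobordant, and $K$ is slice by
Levine's theorem \cite{L2}.

Finally, if $\pi\cong\Z$, then $\tilde X$ is $(n-1)$-connected. So the
complement has the homotopy groups of a circle in all degrees up to $(n+1)/2$.
A knot with this property is trivial, by \cite{L1} for $n\ge4$ and by
\cite{Sh,L3} for $n=3$.
\end{proof}

It remains to compare the two discs. For this we need the following
consequence of the Farrell--Jones conjectures. Let $X$ be a compact aspherical
manifold of dimension at least five whose fundamental group satisfies them.
Then a homotopy equivalence from a compact manifold to $X$ that restricts to a
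homeomorphism of the boundaries is homotopic, relative to the boundary, to a
homeomorphism. Indeed, the Whitehead group vanishes and the assembly map is an
isomorphism, so the surgery exact sequence gives a trivial structure set; see
\cite{BL,DH}.

\begin{proof}[Proof of Theorem \ref{C}]
Write $(\Sph^{n+2},K)=(W_-,D_-)\cup(W_+,D_+)$, where $W_\pm$ are balls and
$D_\pm$ are the ribbon discs above. Remove an open tubular neighborhood
$K\times\operatorname{int}D^2$. Let $X_\pm$ be what is left of $W_\pm$, and let
$Y=X_-\cap X_+$. Then
$$
\partial X_\pm=Y\cup(D_\pm\times\Sph^1).
$$
Each $X_\pm$ is an $(n+2)$-dimensional handlebody with handles of index at most
two and Euler characteristic zero. The dual handles have index at least
$n\ge3$, and $\partial D_\pm$ is simply connected. Hence the inclusions
$Y\subset\partial X_\pm\subset X_\pm$ induce isomorphisms of fundamental
groups. By van Kampen's theorem, all these groups are equal to $\pi$.

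We claim that $X_\pm$ is aspherical. It is homotopy equivalent to a finite
$2$-complex $P$ with the homology of a circle. Therefore $H_2(\pi)=0$, and the
finite two dimensional classifying space of $\pi$ also has Euler characteristic
zero. Schanuel's lemma, applied to the chain complexes of the two universal
covers, gives
$$
\pi_2(P)\oplus(\Z\pi)^l\cong(\Z\pi)^l
$$
for some $l$. By Kaplansky's theorem a surjective endomorphism of $(\Z\pi)^l$
is injective. So $\pi_2(P)=0$, which proves the claim.

Choose a homeomorphism $\phi\colon D_+\to D_-$ that is the identity on the
common boundary. Together with the identity of $Y$, the map
$\phi\times\operatorname{id}$ defines a homeomorphism
$\partial X_+\to\partial X_-$. By asphericity it extends to a homotopy
equivalence $X_+\to X_-$, and hence to a homeomorphism. Extending this by
$\phi\times\operatorname{id}$ over $D_+\times D^2$, we get a homeomorphism
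$(W_+,D_+)\to(W_-,D_-)$ that is the identity on the boundary. Thus
$(\Sph^{n+2},K)$ is homeomorphic to the double of $(W_-,D_-)$.

This double is a ribbon knot. Indeed, the minima of $D_-$ give disjoint
$n$-discs $\Delta_j\subset\R^{n+1}$, and its critical points of index one give
bands $b_i\cong D^{n-1}\times[0,1]$ attached to $\bigcup\partial\Delta_j$. The
double has bases $\Delta_j\times[-2,2]$ and bands $b_i\times[-1,1]$.
\end{proof}

\section{Bent ellipsoids}\label{bent}

We now turn to Theorem \ref{A}. The axis of the ellipsoid will follow a curve
whose double points record the words of the ribbon knot. This way of encoding a
ribbon knot by an arc is due to S.~Satoh \cite{Sa} in the case $n=2$. Since our
bending has to be isometric, the cross sections cannot be turned freely along
the curve, and we have to steer them into the position of Example 1.

Let $\gamma\colon[-1,1]\to\R^{n+2}$ be a smooth unit speed curve with curvature
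$\kappa>0$, tangent $T$ and principal normal $N$. A {\it strip frame} along
$\gamma$ is a frame $F=(T,E_1,\dots,E_n,N)\in\SO(n+2)$ whose vectors $E_i$ are
parallel in the bundle $\{T,N\}^\perp$. Equivalently, there are functions $c_i$
such that
\begin{equation}\label{frame}
T'=\kappa N,\qquad E_i'=\kappa c_iN,\qquad
N'=-\kappa\Big(T+\sum c_iE_i\Big).
\end{equation}
Such a frame is determined by $\gamma$ and its value at one point. The first
lemma is the classical construction of the rectifying developable.

\begin{lem}\label{strip}
There is an isometric immersion $h$, of a neighborhood of $[-1,1]\times\{0\}$
in $\R\times\R^n$ into $\R^{n+2}$, such that
$$
h(s,x)=\gamma(s)+\sum x_iE_i(s)+O(|x|^2).
$$
\end{lem}

\begin{proof}
Extend $\gamma$ to a slightly larger interval, and set
$$
\Phi(s,y)=\gamma(s)+\sum y_i\big(E_i(s)-c_i(s)T(s)\big),\qquad
\Psi(s,y)=\Big(s-\sum y_ic_i(s),\,y\Big).
$$
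By \eqref{frame},
$$
\partial_s\Phi=\Big(1-\sum y_ic_i'\Big)T,\qquad
\partial_{y_i}\Phi=E_i-c_iT .
$$
The same formulas hold for $\Psi$, with $T,E_1,\dots,E_n$ replaced by the
standard basis of $\R\times\R^n$. So $\Phi$ and $\Psi$ induce the same metric.
Along the axis $\Psi$ is the identity and has invertible differential. Hence
$h=\Phi\circ\Psi^{-1}$ is defined near the axis and has the required
properties.
\end{proof}

Next we show that double points and frames can be prescribed together. The
proof combines the controllability argument of \cite{JS} with the familiar
recovery of a curve from its tangent indicatrix.

\begin{lem}\label{steer}
Let $F_1,\dots,F_{2k}\in\SO(n+2)$. Suppose that the indices are divided into
pairs, and that the first vectors of the two frames in each pair are linearly
independent. Given $\delta>0$ and $0<\theta<1$, there are a curve $\gamma$ as
above, a strip frame $F$, and parameters $-\theta<s_1<\dots<s_{2k}<\theta$ with
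the following properties:
\begin{itemize}
\item[$i)$] $|F(s_a)-F_a|<\delta$ for all $a$;
\item[$ii)$] $\gamma(s)=\gamma(t)$ with $s\ne t$ holds exactly when
$\{s,t\}=\{s_a,s_b\}$ for one of the pairs $\{a,b\}$.
\end{itemize}
\end{lem}

\begin{proof}
In the parameter $\sigma=\int\kappa\,ds$, the system \eqref{frame} reads
$dF/d\sigma=F\,\Omega_c$, where $\Omega_c\in\mathfrak{so}(n+2)$ depends only on
$c\in\R^n$. Write $e_0,\dots,e_{n+1}$ for the standard basis. Then $\Omega_c$
generates the rotations of the plane spanned by $e_{n+1}$ and
$e_0+\sum c_ie_i$. In particular $\exp(\sigma\Omega_c)$ is periodic in
$\sigma$. So the semigroup generated by these matrices, for $\sigma>0$ and
$c\in\R^n$, is a group. The $\Omega_c$ span $e_{n+1}\wedge\R^{n+2}$, which
generates $\mathfrak{so}(n+2)$. Hence this group is $\SO(n+2)$.

It follows that, for a suitable piecewise constant function $c(\sigma)$, the
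solution $F$ passes through any given finite list of frames in the given order.
We use the list $F_1,\dots,F_{2k}$, and insert between any two consecutive
entries further frames whose first vectors are $\pm e_0,\dots,\pm e_{n+1}$.
Now replace $c$ by a smooth function close to it in $L^1$. We obtain times
$\sigma_1<\dots<\sigma_{2k}$ at which $F(\sigma_a)$ is as close to $F_a$ as we
wish, and such that the vectors $T(\sigma)$,
$\sigma_a<\sigma<\sigma_{a+1}$, positively span $\R^{n+2}$.

Choose points $p_a$ such that $p_a=p_b$ exactly when $a=b$ or $\{a,b\}$ is a
pair. Consider the integrals $\int\rho T\,d\sigma$, where $\rho\ge0$ is smooth
with compact support in $(\sigma_a,\sigma_{a+1})$. They form a dense convex
subset of $\R^{n+2}$, and so they fill $\R^{n+2}$. Hence there is a smooth
function $\rho\ge1$ with
$$
\int_{\sigma_a}^{\sigma_{a+1}}\rho\,T\,d\sigma=p_{a+1}-p_a
\qquad\text{for all }a .
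$$
The curve $\gamma=p_1+\int_{\sigma_1}^{\sigma}\rho T$ has curvature $1/\rho$
and strip frame $F$, and $\gamma(\sigma_a)=p_a$. Extend $c$ and $\rho$ so as to
prolong $\gamma$ at both ends by arcs of the same large length.

At each prescribed double point the two tangents are independent. These double
points are therefore isolated, and they remain so under small perturbations
that fix the values $\gamma(\sigma_a)$. Away from them and from the diagonal,
$\gamma(s)=\gamma(t)$ is a system of $n+2$ equations in two unknowns. So a
generic perturbation of this kind has no other double points. If it is small in
$C^3$, the curvature stays positive and the strip frame changes little.

Finally, scale the curve to length two and parametrize it by arc length on
$[-1,1]$. This does not change the frames. If the added arcs are long enough,
all $s_a$ lie in $(-\theta,\theta)$.
\end{proof}

From now on let $Q(x)=\sum x_i^2/a_i^2$ and $\lambda=\max_i a_{i+1}/a_i$, and
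fix $\theta>0$ with $\lambda^2<1-\theta^2$. We say that a frame $\bar F$
{\it pierces} a frame $F$ if
$$
\bar T=\pm N,\qquad \bar E_1=T,\qquad \bar E_{i+1}=E_i\ \ (1\le i<n),\qquad
\bar N=\pm E_n .
$$
The first sign is the {\it sign} of the piercing. It can be prescribed, since
the second one can then be chosen so that $\bar F\in\SO(n+2)$. The next lemma
says that Example 1 is stable.

\begin{lem}\label{pierce}
If $(F,\bar F)$ is sufficiently close to a piercing pair, then
\begin{equation}\label{meet}
x_0\bar T+\sum x_i\bar E_i=y_0T+\sum y_iE_i
\quad\text{and}\quad Q(x)\le1
\end{equation}
imply $Q(y)<1-\theta^2$.
\end{lem}

\begin{proof}
As long as $\la\bar T,N\ra\ne0$, the equation determines $(x_0,y_0,y)$ as a
linear function of $x=(x_1,\dots,x_n)$, which depends continuously on the two
frames. For a piercing pair, $y=(x_2,\dots,x_n,0)$, and thus
$Q(y)\le\lambda^2Q(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
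By Lemma \ref{ribbon}, we can assume that the $i$-th band of $K$ joins
$B_{i-1}$ to $B_i$, with word $w_i$. For each occurrence of a letter
$g_j^{\pm1}$ in one of the words, choose a piercing pair $(F,\bar F)$ with the
sign of that letter. List these frames in the following order:
\begin{itemize}
\item the frames $F$ of all occurrences of $g_0^{\pm1}$;
\item the frames $\bar F$ of the letters of $w_1$, in their order in $w_1$;
\item the frames $F$ of all occurrences of $g_1^{\pm1}$;
\item the frames $\bar F$ of the letters of $w_2$, in their order in $w_2$;
\end{itemize}
and so on, ending with the frames $F$ of all occurrences of $g_m^{\pm1}$.

Apply Lemma \ref{steer} to this list. Take $\delta$ so small that Lemma
\ref{pierce} applies at each double point, and that $\la\bar T,N\ra$ keeps its
sign there. Divide $[-1,1]$ into consecutive closed intervals
$J_0,I_1,J_1,\dots,I_m,J_m$, one for each block of the list, each containing
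the parameters of its block in its interior. Every double point of $\gamma$ is
then of the form $\gamma(s_a)=\gamma(s_b)$, with $s_a$ interior to some $I_i$
and $s_b$ interior to some $J_j$.

Let $h$ be the immersion in Lemma \ref{strip}. For small $\e$ it is defined on
the solid ellipsoid
$$
\EE=\{(s,x): Q(x)\le\e^2(1-s^2)\},
$$
and $h|_{\partial\EE}$ is an isometric immersion of the ellipsoid in the
theorem. We write $\EE(J)$ for the part of $\EE$ with $s\in J$.

Consider distinct points $(s,x),(t,y)\in\EE$ with the same image. There is a
$d>0$, independent of $\e$, such that $h$ is injective on all subsets of $\EE$
of diameter less than $d$. Moreover, $|\gamma(s)-\gamma(t)|=O(\e)$. Hence, for
small $\e$ and after exchanging the two points if necessary, $(s,t)$ is close
to one of the pairs $(s_a,s_b)$ above. Since $\gamma'(s_a)$ and $\gamma'(s_b)$
are independent, we even have
$$
|s-s_a|+|t-s_b|=O(\e).
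$$

We claim that, for small $\e$, the point $(t,y)$ lies in the interior of $\EE$.
Otherwise take a sequence of counterexamples with $\e\to0$. Along a subsequence
the pair $(s_a,s_b)$ is fixed, and the vectors $(s-s_a,x)/\e$ and
$(t-s_b,y)/\e$ converge. By Lemma \ref{strip}, their limits $(x_0,x)$ and
$(y_0,y)$ satisfy \eqref{meet} for the strip frames $\bar F$ at $s_a$ and $F$
at $s_b$. They also satisfy $Q(y)=1-s_b^2>1-\theta^2$. This contradicts Lemma
\ref{pierce}.

It follows that $h$ is injective on $\partial\EE$, on $\bigcup\EE(J_j)$ and on
$\bigcup\EE(I_i)$. It also follows that $h(\EE(I_i))$ meets the boundaries of
the balls $h(\EE(J_j))$ only in its two end discs. Thus $h(\partial\EE)$ is a
ribbon knot with bases $h(\EE(J_j))$, bands $h(\EE(I_i))$ and cores
$\gamma(I_i)$. We coorient it so that its normal along the axis is $N$.

Near $\gamma(s_b)$, the base through this point lies in a hypersurface that
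does not depend on $\e$, and the core crosses this hypersurface transversally
at $s_a$. So, for small $\e$, the cores cross the bases exactly at the
prescribed double points, and with the prescribed signs. The words of
$h(\partial\EE)$ are therefore $w_1,\dots,w_m$. By Lemma \ref{ribbon}, this
knot is isotopic to $K$.
\end{proof}

The cross sections in Theorem \ref{A} can be as close to round as we like. On
the other hand, no knot arises from bending a round ball, at least for $n\ge4$.

\begin{prop}\label{round}
Let $h\colon D^{n+1}\to\R^{n+2}$, $n\ge4$, be a smooth isometric immersion of
the closed unit ball that is injective on $\Sph^n$. Then $h(\Sph^n)$ is
unknotted.
\end{prop}

\begin{proof}
The shape operator of $h$ has rank at most one. Through each point where the
rank is one passes an $n$-dimensional leaf of the relative nullity. The map $h$
is affine on this leaf, and the leaf extends to the boundary of the ball
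\cite{CL}. Passing to limits, we get such discs through the closure of this
set, and near any other point $h$ is affine. So every interior point lies in an
open $n$-disc on which $h$ is an affine isometry.

Suppose that $h$ is not injective on some sphere $|x|=r$. Since $h$ is locally
injective, there is a largest such $r$, and $r<1$. Let $h(x)=h(y)$ with
$x\ne y$ and $|x|=|y|=r$. The images of the discs through $x$ and $y$ meet in
dimension at least $n-2\ge2$. Hence there are linear isometric maps
$L_1,L_2\colon\R^2\to\R^{n+1}$ with $h(x+L_1w)=h(y+L_2w)$ for small $w$. The
function
$$
|x+L_1w|^2-|y+L_2w|^2
$$
is linear in $w$. So it vanishes at some small $w\ne0$ with
$\la x,L_1w\ra\ge0$. This gives a double point on a larger sphere, a
contradiction.

Thus the maps $x\mapsto(h(rx)-h(0))/r$ are embeddings of $\Sph^n$. As $r$
decreases from $1$ to $0$, they form an isotopy from a translate of
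$h(\Sph^n)$ to a round sphere.
\end{proof}

\end{document}
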